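# Lassos and barriers: How populations fail to win repeated games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a repeated game for populations, an unknown number of players follow a common strategy and must reach a target whatever their number. Bertrand, Bouyer, Lapointe and Mascle showed that the existence of such a strategy is PSPACE-complete, using a finite semigroup and Ramsey's theorem. We give a short elementary proof, which certifies failure rather than success. First, we show that failure is witnessed by sets of population sizes that are closed under periodic moves. Then, we recognise these sets by a subset construction and apply pumping. Finally, we give a streamlined proof of the matching lower bound.

## 1 Introduction

**Repeated games.** In a repeated game, the same players face the same one-shot game in every round. Some outcomes may be absorbing, as in the Big Match [6], and then settle the payoff for good. With one absorbing outcome for success and one for failure, this expresses a reachability objective.

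**Games with arbitrarily many players.** Population control [5] and concurrent parameterized games [3, 4] treat the number of agents as a parameter. Bertrand, Bouyer, Lapointe and Mascle [1] brought this view to repeated games. In their model, a finite automaton describes the outcomes for all population sizes. Their problem ReachTogether asks for one strategy that succeeds for every size, and they determined its complexity.

**Theorem 1** ([1]). *ReachTogether is PSPACE-complete.*

Their upper bound summarises portions of a strategy by ordered lists of pairs of states, called *frontiers*. It requires procedures that merge portions while respecting these orders, a proof that sets of frontiers form a semigroup, and a morphism into this semigroup. Ramsey's theorem then extracts an iterable frontier from a winning strategy, and a converse construction rebuilds a strategy. The conference version [2], where the problem is called WinPop, also announces a semigroup proof. Our comparisons refer to the text of [1].

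**Contributions.** We prove Theorem 1 without any of these tools. A move is an implication: once certain sizes are won, it can be played and wins certain others. To show that a size cannot be won, we exhibit sets that omit it and are closed under such implications. Closure does not depend on the order of the moves, so no order has to be recorded.

We require closure only under the moves with a given preperiod and period. The closed sets are encoded by finite words $u\#v$, which we call *barriers*. A subset construction gives a deterministic automaton $\mathcal B$ for barriers, with $K=2^{O(|Q|^2)}$ states, where $Q$ is the state set of the input. Negative instances then correspond to a simple pattern in $\mathcal B$.

**Theorem 2.** *There is no winning strategy if and only if $\mathcal B$ has an accepting run*

$$\cdot\xrightarrow{u_1}s\xrightarrow{u_2}s\xrightarrow{u_3\#v_1}t\xrightarrow{v_2}t\xrightarrow{v_3}\cdot$$

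*where the $u_i$ and $v_i$ are words over $\{0,1\}$ such that:*

1. *$u_1$ contains a $0$;*
2. *$u_2$ is non-empty;*
3. *$1\le |v_2|\le K$;*
4. *$|v_2|$ divides $|v_1v_3|$.*

The $0$ marks a size that cannot be won. The first loop makes the preperiod as large as we like, and the second makes the period a multiple of any given number. Such a run can be guessed in polynomial space.

Two ingredients are borrowed. Certifying non-reachability by a closed set that an automaton checks is the idea of Vardi's complementation of two-way automata [10]. The encoding of $uv^\omega$ by $u\#v$ is that of Calbrix, Nivat and Podelski [7]. Our lower bound keeps the Turing machine encoding of [1] and simplifies its final phase.

For completeness, Appendix A gives a short proof of the frontier characterisation [1, Theorem 1]. Nothing in the main text depends on it.

## 2 Repeated games for populations

### 2.1 Notations

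Positions in words and paths are numbered from $1$, and $w[j]$ is the $j$-th element of $w$. Automata may have partial transition functions.

### 2.2 The setting

A *labelled automaton* is a deterministic finite automaton $\mathcal A=(Q,q_{\rm init},\Sigma,\delta)$ in which each transition is labelled good (✓), neutral (−) or bad (✗).

A *move* is an infinite word read by $\mathcal A$, which we identify with an infinite path from $q_{\rm init}$. Its $N$-th letter is the action of player $N$. The label of its $N$-th transition is the outcome for a population of size $N$: definitive success, no decision, or definitive failure.

A *strategy* is an infinite sequence of moves. We picture the moves as the rows of a grid, so that column $N$ lists the outcomes for size $N$. The strategy is *winning* if, in every column, there is a non-neutral label and the first one is ✓.

> **ReachTogether**
> **Input:** A labelled automaton $\mathcal A$.
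> **Question:** Is there a winning strategy?

## 3 Playing finitely many moves

For a move $\pi$, let $\mathrm{Good}(\pi)$ and $\mathrm{Bad}(\pi)$ be the sets of positions labelled ✓ and ✗. A finite sequence of moves $\pi_1,\dots,\pi_r$ is *safe* if

$$\mathrm{Bad}(\pi_i)\subseteq\bigcup_{j<i}\mathrm{Good}(\pi_j)\quad\text{for all } i.$$

Equivalently, no column has ✗ as its first non-neutral label. A safe sequence *wins* the positions in $\bigcup_i\mathrm{Good}(\pi_i)$. A position is *winnable* if some finite safe sequence wins it.

A set $X\subseteq\mathbb N_{>0}$ is *closed under* $\pi$ if $\mathrm{Bad}(\pi)\subseteq X$ implies $\mathrm{Good}(\pi)\subseteq X$.

**Lemma 3.**

1. *There is a winning strategy if and only if every position is winnable.*
2. *A set closed under each move of a safe sequence contains all positions that the sequence wins.*

*Proof.* (1) Finite prefixes of a winning strategy are safe, and each position is won by one of them. Conversely, concatenate safe sequences that win $1,2,3,\dots$ In each column of the result, a ✓ occurs and every ✗ is preceded by a ✓.

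(2) If $X$ contains $\mathrm{Good}(\pi_j)$ for all $j<i$, then it contains $\mathrm{Bad}(\pi_i)$ by safety, hence $\mathrm{Good}(\pi_i)$ by closure. Conclude by induction. ∎

Sets closed under *all* moves do not suffice to explain failure.

**Example 4.** Take an automaton whose moves have the label sequences $✓\,✗^\omega$, $-^\omega$, and $-^j\,✓\,-^\omega$ for $j\ge1$. Position $1$ is not winnable, since infinitely many positions would have to be won before it. Yet the only set closed under all moves is $\mathbb N_{>0}$.

## 4 Deciding when populations fail

We fix a labelled automaton $\mathcal A$. To overcome the difficulty of Example 4, we consider only finitely many moves at a time.

### 4.1 Barriers as witnesses of failure

Let $k\ge0$ and $\ell\ge1$. A move $\pi$ is a *$(k,\ell)$-lasso* if $\pi[j+\ell]=\pi[j]$ for all $j>k$. Such moves correspond to the paths of length $k+\ell$ from $q_{\rm init}$ that are in the same state after $k$ and after $k+\ell$ steps. In particular, there are finitely many. A $(k,\ell)$-lasso is also a $(k',\ell')$-lasso whenever $k'\ge k$ and $\ell'$ is a positive multiple of $\ell$.

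**Definition 5.** Let $u\in\{0,1\}^*$ and $v\in\{0,1\}^+$. The word $u\#v$ is a *barrier* if the set of positions at which $uv^\omega$ has a $1$ is closed under all $(|u|,|v|)$-lassos.

In Example 4, the word $01^{k-1}\#0^\ell$ is a barrier for all $k,\ell\ge1$. The next two lemmas show that barriers detect exactly the positions that are not winnable.

**Lemma 6** (Winnable positions). *If $N$ is winnable, there are $k\ge N$ and $\ell\ge1$ such that every barrier $u\#v$ with $|u|\ge k$ and $\ell$ dividing $|v|$ satisfies $u[N]=1$.*

*Proof.* Let $\pi_1,\dots,\pi_r$ be a safe sequence that wins $N$. Since $Q^r$ is finite, there are $k\ge N$ and $\ell\ge1$ such that the $r$-tuple of states reached by these moves is the same after $k$ and after $k+\ell$ steps.

Let $\pi'_i$ be the $(k,\ell)$-lasso that agrees with $\pi_i$ on the first $k+\ell$ transitions. Every column of $\pi'_1,\dots,\pi'_r$ is a column of the original sequence, and column $N$ is unchanged. So the new sequence is safe and wins $N$.

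For a barrier $u\#v$ as in the statement, each $\pi'_i$ is a $(|u|,|v|)$-lasso. Lemma 3(2) gives $u[N]=1$. ∎

**Lemma 7** (Other positions). *If $N$ is not winnable, then for all $k\ge N$ and $\ell\ge1$ there is a barrier $u\#v$ with $|u|=k$, $|v|=\ell$ and $u[N]=0$.*

*Proof.* Take a longest safe sequence of pairwise distinct $(k,\ell)$-lassos, possibly empty, and let $X$ be the set it wins. Then $N\notin X$. Being a union of Good sets of $(k,\ell)$-lassos, $X$ has a characteristic word $uv^\omega$ with $|u|=k$ and $|v|=\ell$.

A $(k,\ell)$-lasso $\pi$ with $\mathrm{Bad}(\pi)\subseteq X$ already occurs in the sequence, since otherwise we could append it. Hence $\mathrm{Good}(\pi)\subseteq X$, and $u\#v$ is a barrier. ∎

### 4.2 An automaton for barriers

**Lemma 8.** *The barriers are accepted by a deterministic automaton $\mathcal B$ with $K=2^{O(|Q|^2)}$ states. Its states have polynomial-size encodings, on which transitions and acceptance are computable in polynomial time.*

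*Proof.* Both $uv^\omega$ and any $(|u|,|v|)$-lasso repeat with period $|v|$ after position $|u|$. So $u\#v$ fails to be a barrier exactly when there is a path of length $|uv|$ from $q_{\rm init}$ that:

- is in the same state after $|u|$ and after $|uv|$ steps;
- takes no ✗ transition at a position where $uv$ has a $0$;
- takes some ✓ transition at a position where $uv$ has a $0$.

A nondeterministic automaton can guess this path, one transition per bit. It stores the current state, the state at which it read $\#$, and one flag for the last condition. This takes $2|Q|+2|Q|^2$ states. Apply the subset construction, complement, and intersect with $\{0,1\}^*\#\{0,1\}^+$. ∎

### 4.3 Using barriers to decide ReachTogether

*Proof of Theorem 2.* Suppose that there is no winning strategy. By Lemma 3, some $N$ is not winnable. Lemma 7 gives a barrier $u\#v$ with

$$u[N]=0,\qquad |u|=N+K,\qquad |v|=K!\,.$$

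The run of $\mathcal B$ on this word repeats a state while reading the last $K$ letters of $u$, and again while reading the first $K$ letters of $v$. These two loops give factorisations $u=u_1u_2u_3$ and $v=v_1v_2v_3$ satisfying conditions 1–3. Since $|v_2|\le K$, it divides $K!-|v_2|=|v_1v_3|$, which is condition 4.

Conversely, take such a run, and choose $N$ with $u_1[N]=0$. Every word

$$u_1u_2^{\,i}u_3\,\#\,v_1v_2^{\,j}v_3\qquad(i,j\ge1)$$

is a barrier with a $0$ at position $N$. By condition 2, the part before $\#$ can be made arbitrarily long. By conditions 3 and 4, the length of the part after $\#$ can be any sufficiently large multiple of $|v_2|$, hence a multiple of any given $\ell$. By Lemma 6, $N$ is not winnable, so there is no winning strategy. ∎

## 5 The complexity of ReachTogether

Theorem 1 follows from the two propositions of this section.

### 5.1 Complexity upper bound

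**Proposition 9.** *ReachTogether is in PSPACE.*

*Proof.* Guess the states $s,t$ and the number $d=|v_2|\le K$, written in binary. Then guess the run of Theorem 2 letter by letter. Besides these data and a constant number of flags, it suffices to store the current state of $\mathcal B$, a counter up to $d$ for $|v_2|$, and a counter modulo $d$ for $|v_1v_3|$.

By Lemma 8, negative instances are thus recognised in nondeterministic polynomial space. By Savitch's theorem [9], this class equals PSPACE, which is closed under complement. ∎

### 5.2 Complexity lower bound

**Proposition 10.** *ReachTogether is PSPACE-hard.*

*Proof.* We reduce from the standard PSPACE-complete problem: given a deterministic Turing machine and $n\ge1$ in unary, does the machine reach a final state when run on a tape of $n$ initially blank cells? We assume that every configuration has a successor, and that a final configuration is its own successor.

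Write the run as $\rho_0\rho_1\rho_2\cdots=\#c_0\#c_1\#\cdots$, where each configuration $c_i$ has length $n$. The symbols are the tape letters, the state–letter pairs and the separator. Number them $1,\dots,m$, and call a symbol *final* if it contains a final state. With $p=n+1$, there is a table $R$, computable in polynomial time, such that

$$\rho_{i+p+1}=R(\rho_i,\rho_{i+1},\rho_{i+2})\quad\text{for all }i\ge0.$$

Every position is uniquely of the form $[i,\gamma]:=im+\gamma$ with $i\ge0$ and $1\le\gamma\le m$. We build an automaton whose moves are an entirely neutral move and the following ones, for all $i\ge 0$ and all symbols $\alpha,\beta,\gamma$.

| Move | Bad | Good |
|---|---|---|
| (a) | $\emptyset$ | $[j,\rho_j]$ for $0\le j\le p$ |
| (b) | $[i,\alpha],\ [i+1,\beta],\ [i+2,\gamma]$ | $[i+p+1,R(\alpha,\beta,\gamma)]$ |
| (c), for $\gamma$ final | $[i+1,\gamma]$ | $[i,1],\dots,[i,m]$ |

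Take states $q_{\rm init}$, $c$ and $e$. Add neutral paths of length $m$ from $q_{\rm init}$ to $c$ and from $c$ to $c$, and a neutral loop on $e$. Add a path from $q_{\rm init}$ to $e$ spelling the first $(p+2)m$ labels of (a). For each move (b) or (c) with $i=0$, add paths to $e$ from both $q_{\rm init}$ and $c$, spelling its first $(p+2)m$ labels. All intermediate states are fresh, and every transition has its own letter. The automaton is deterministic, has polynomial size, and has exactly the required moves.

Let $X=\{[i,\rho_i]: i\ge0\}$, a proper subset of $\mathbb N_{>0}$. If the machine never reaches a final state, then $X$ is closed under every move. This is clear for (a), it follows from the equation for $R$ for (b), and no move (c) has its Bad set inside $X$. By Lemma 3, there is no winning strategy.

Suppose that the machine reaches a final state. Playing (a), then (b) for $i=0,1,2,\dots$ with the symbols of the run, safely wins any finite part of $X$. There are arbitrarily large $i$ for which $\gamma=\rho_{i+1}$ is final. Once $[i+1,\gamma]$ is won, the moves (c) for this $\gamma$ and for $i,i-1,\dots,0$ are safe in this order. They win all positions up to $(i+1)m$. So every position is winnable, and Lemma 3 gives a winning strategy. ∎

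The reduction also works for complete automata. Send the missing transitions to a sink, and label them and the loops of the sink ✗. The new moves have cofinite Bad sets, so $X$ is closed under them.

## 6 Conclusion and discussion

The upper bound of Theorem 1 needs only the pigeonhole principle, a subset construction and Savitch's theorem. The proof also bounds the first failure. In Theorem 2, the part of $u_1$ before a $0$ can be replaced by a shortest word reaching the same state of $\mathcal B$. Hence a negative instance has a non-winnable position $N\le K=2^{O(|Q|^2)}$.

The argument relies on the fact that winning more positions never makes a move unsafe. This monotonicity has no evident counterpart in concurrent parameterized games on arbitrary arenas, and we do not address the reachability problem for those games, left open in [1, 4].

## A Proof of the frontier characterisation

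This appendix follows the plan of [1], with two shortcuts. One merging lemma replaces the two merging algorithms and the semigroup lemmas, and a limit argument gives iterability.

We first recall the definitions. The *reduction* $\langle a\rangle$ of a sequence $a$ keeps only the first occurrence of each element. A *frontier* is a non-empty sequence of distinct pairs of states. We write $f\star g\to h$ if some finite sequence of triples $(x_i,y_i,z_i)_i$ satisfies

$$f=\langle(x_i,y_i)_i\rangle,\qquad g=\langle(y_i,z_i)_i\rangle,\qquad h=\langle(x_i,z_i)_i\rangle.$$

A frontier is in $\psi(0)$ if one can choose, for each of its pairs $(x,y)$, a transition from $x$ to $y$, so that the first non-neutral label exists and is ✓. The set $\psi(0^{n+1})$ consists of all $h$ with $f\star g\to h$ for some $f\in\psi(0^n)$ and $g\in\psi(0)$. Put $\psi(0^+)=\bigcup_{n\ge1}\psi(0^n)$.

A frontier is *initial* if all its first components are $q_{\rm init}$. It is *ω-iterable* if it has the form $(x_1,x_1),\dots,(x_p,x_p),(y_1,z_1),\dots,(y_r,z_r)$, where $z_i\in\{x_1,\dots,x_p,y_1,\dots,y_{i-1}\}$ for all $i$.

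**Theorem 11** ([1, Theorem 1]). *There is a winning strategy if and only if there are $f,g\in\psi(0^+)$ such that $f$ is initial, $g$ is ω-iterable, $f\star g\to f$ and $g\star g\to g$.*

**Lemma 12** (Merging). *Let $a,b$ be finite sequences and $\alpha,\beta$ maps with $\langle\alpha(a)\rangle=\langle\beta(b)\rangle$. There is a finite sequence of pairs $(x,y)$ with $\alpha(x)=\beta(y)$ whose two projections reduce to $\langle a\rangle$ and $\langle b\rangle$.*

*Proof.* Let $c_1,\dots,c_m$ be the common reduction. Let $a(c)$ and $b(c)$ be the first elements of $a$ and $b$ with image $c$. Cut $a$ into segments $a^1,\dots,a^m$, where $a^t$ begins at the first occurrence of $a(c_t)$, and cut $b$ likewise.

For $t=1,\dots,m$, list the pairs $(x,b(\alpha(x)))$ for $x$ in $a^t$, then the pairs $(a(\beta(y)),y)$ for $y$ in $b^t$. Stage $t$ begins with $(a(c_t),b(c_t))$ and involves only the images $c_1,\dots,c_t$. So the two projections are $a$ and $b$ with repetitions of earlier elements inserted. ∎

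A *slice* is a finite non-empty sequence of paths of the same length, finite or infinite, starting from arbitrary states. It is *safe* if no column has ✗ as its first non-neutral label, and *winning* if moreover every column contains a ✓. Its *source list* is the reduction of its sequence of first states. For finite length, its *target list* and its *frontier* are the reductions of its sequences of last states and of pairs of endpoints. All these notions depend only on the reduction of the slice.

If the target list of $A$ is the source list of $B$, Lemma 12 gives a slice $A\cdot B$ of concatenated paths whose two halves reduce to $\langle A\rangle$ and $\langle B\rangle$. It has the source list of $A$ and, for finite length, the target list of $B$. Each column keeps its first non-neutral label.

**Lemma 13.** *The set $\psi(0^n)$ consists of the frontiers of winning slices of length $n$.*

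*Proof.* Let $n=1$. The transitions witnessing membership in $\psi(0)$ form a winning slice. Conversely, given a winning slice, choose its first ✓ transition for the corresponding pair, and the first transition with the right endpoints for every other pair.

For the induction step, cutting off the last column of a winning slice of length $n+1$ shows that its frontier is in $\psi(0^{n+1})$. Conversely, let $A,B$ be winning slices with frontiers $f,g$, and let $T$ be a sequence of triples witnessing $f\star g\to h$. Merge $A$ with $T$, matching endpoints with $(x,y)$. Then merge the result with $B$, matching $(y,z)$ with endpoints. The three projections reduce to $\langle A\rangle$, $\langle T\rangle$ and $\langle B\rangle$. So the concatenated paths form a winning slice with frontier $h$. ∎

*Proof of Theorem 11.* **Frontiers to strategy.** Take winning slices $A,B$ with frontiers $f,g$. By the two product conditions, the target list of $A$ and both lists of $B$ are one and the same list $s_1,\dots,s_m$.

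We construct by induction on $j\le m$ a safe infinite slice $C_j$ with source list $s_1,\dots,s_j$. Let $B_j$ consist of the paths of $B$ up to and including the first one that starts in $s_j$. It is safe and has the required source list. Let $p$ be as in the definition of ω-iterability.

- If $j\le p$, all paths of $B_j$ are cycles. Repeat each of them forever to obtain $C_j$.
- If $j>p$, then by ω-iterability all paths of $B_j$ end in $\{s_1,\dots,s_{j-1}\}$. Its target list is a prefix of that of $B$, so it is $s_1,\dots,s_{j'}$ with $j'<j$. Take $C_j=B_j\cdot C_{j'}$.

As $f$ is initial, $A\cdot B\cdots B\cdot C_m$ is a safe sequence of moves. With enough copies of $B$, it wins any given position. Lemma 3 concludes.

**Strategy to frontiers.** Let $q_{i,k}$ be the state reached after $k$ steps by move $i$ of a winning strategy. For $k<\ell$, put $g_{k,\ell}=\langle(q_{i,k},q_{i,\ell})_{i\ge1}\rangle$. Taking sufficiently many moves shows that $g_{k,\ell}\in\psi(0^+)$, by Lemma 13, and that $g_{k,\ell}\star g_{\ell,m}\to g_{k,m}$ for $k<\ell<m$.

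Ramsey's theorem [8] states that every finite colouring of the pairs of positive integers is constant on the pairs of some infinite set. So there are an infinite set $S\subseteq\mathbb N_{>0}$ and frontiers $f,g$ with $(g_{0,k},g_{k,\ell})=(f,g)$ for all $k<\ell$ in $S$. All conditions follow, except ω-iterability.

By a diagonal argument, shrink $S$ so that, for every $i$, the sequence $(q_{i,k})_{k\in S}$ is eventually constant. Let $x_1,\dots,x_p$ be the reduction of the sequence of these limits. Taking $k<\ell$ large in $S$ shows that $g$ begins with $(x_1,x_1),\dots,(x_p,x_p)$.

Now let $(y,z)$ be a pair of $g$ with $z\notin\{x_1,\dots,x_p\}$. Fix $k'<k$ in $S$. Since $g=g_{k',k}$, we have $z=q_{i,k}$ for some $i$. Choose $\ell>k$ in $S$ so large that moves $1,\dots,i$ are at their limits after $\ell$ steps. None of them contributes $(y,z)$ to $g_{k,\ell}=g$, while move $i$ contributes a pair with first component $z$. This pair therefore precedes $(y,z)$ in $g$, and $g$ is ω-iterable. ∎
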